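\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\Gal}{\mathrm{Gal}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\title[Congruences and unlikely intersections]{A congruence modulo 4 and unlikely intersections for quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $0$ and $1$ are both preperiodic for $f_c(z)=z^2+c$ only when $c=0$, $-1$ or $-2$. This theorem of Buff contains Fili's effective bound for a problem of Baker and DeMarco. The proof compares the two orbits modulo $4$, and the only estimate it needs is the escape radius $2$. In an independent last section we also prove directly that Fili's mutual energy distance is a metric.
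\end{abstract}

\maketitle

\section{Introduction}

Baker and DeMarco \cite{BD}, answering a question of Zannier, used equidistribution to show that the set
\[
 S_{0,1}=\{c\in\bC : 0 \text{ and } 1 \text{ are both preperiodic for } f_c(z)=z^2+c\}
\]
is finite, and they conjectured that its only elements are $0$, $-1$ and $-2$. Fili \cite[Thm.~3]{Fili} made their finiteness theorem effective:

\begin{thm*}[Fili 2017]
Every $c\in S_{0,1}$ is algebraic, and $[\bQ(c):\bQ]\leq 108$.
\end{thm*}

\noindent His argument rests on a metric on adelic measures, on L\"owner's estimate for Green's functions, and on numerical work with the roots of two polynomials of degree $1023$. Buff \cite[\S 4]{Buff} later proved the conjecture itself, and Huguin \cite{Huguin} followed his approach to treat all pairs of integer initial values. Buff's proof is the simplest earlier one that we know of. It locates in the $c$-plane the parameters for which both orbits are bounded, and it uses the fact that $c=0$ is the only parameter in the main cardioid of the Mandelbrot set for which $0$ is preperiodic (see the account in \cite[\S 1]{Huguin}).

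The main goal of this note is to prove Buff's theorem, and with it Fili's bound with $1$ in place of $108$, by a congruence.

\begin{thm}\label{thm:main}
We have $S_{0,1}=\{0,-1,-2\}$. In particular, $[\bQ(c):\bQ]=1$ for every $c\in S_{0,1}$.
\end{thm}

The idea is as follows. When $0$ is preperiodic and $c\neq-2$, the preperiodic points are algebraic integers which are too small to be congruent modulo $2$ unless they agree up to sign. On the other hand, the orbits of $0$ and $1$ differ by $1$ modulo $2$ at every step. The two orbits must therefore close up at the same time, and a look at that moment modulo $4$ determines $c$. No region of the $c$-plane has to be described, and no complex dynamics, potential theory or numerical computation is involved. The one outside fact we use is that the norm of a nonzero algebraic integer is a nonzero integer.

Some of the ingredients are well known. Lemma~\ref{lem:escape} is the usual escape bound, whose use at all Galois conjugates is common to \cite{Fili} and \cite{Buff}; its strict form for the critical orbit appears in \cite[\S 4.1]{Sano}. Reduction modulo $2$ along the critical orbit goes back to Gleason (see \cite[\S 2]{Buff}). For $c=0$, Proposition~\ref{prop:sep} reduces to the classical fact that roots of unity which are congruent modulo $2$ agree up to sign. We have not found elsewhere the way these are combined in Section~\ref{sec:application}, where the proof of Theorem~\ref{thm:main} is completed.

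Lastly, we return to the tool on which Fili's bound was built \cite[Thm.~1]{Fili}. Theorem~\ref{thm:main} no longer depends on it, but it is of interest in its own right.

\begin{thm}\label{thm:metric}
The square root $d(\rho,\sigma)=\langle\rho,\sigma\rangle^{1/2}$ of the Arakelov-Zhang pairing is a metric on the set of adelic measures.
\end{thm}

\noindent Fili deduces this from two positivity theorems of Favre and Rivera-Letelier \cite[Props.~2.6 and~4.5]{FRL}, one archimedean and one non-archimedean. In Section~\ref{sec:metric}, where the terms are defined, we prove it instead from a single identity that holds at every place.

\section{Background and Notation}\label{sec:background}

We write $f=f_c$, and $f^n$ for the $n$th iterate. A point of $\bC$ is \emph{preperiodic} if its forward orbit is finite. Let $\Zbar\subset\bC$ be the ring of all algebraic integers. For $x,y\in\Zbar$, the notation $x\equiv y \pmod N$ means that $(x-y)/N\in\Zbar$. Note that $1\not\equiv0\pmod 2$, and that
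\begin{equation}\label{eqn:square}
 x\equiv y \pmod 2\quad\Longrightarrow\quad x^2\equiv y^2\pmod 4,
\end{equation}
because $(y+2t)^2=y^2+4t(y+t)$.

For $n\geq1$, the expression $f_c^n(0)$ is a monic polynomial of degree $2^{n-1}$ in $\bZ[c]$. Hence if $0$ is preperiodic, then $c\in\Zbar$. In that case every preperiodic point lies in $\Zbar$ as well, since it is a root of a monic polynomial $f^n(z)-f^m(z)$, $n>m$, with coefficients in $\Zbar$.

\section{Preperiodic points modulo 2}\label{sec:mod2}

We begin with the only estimate that we need.

\begin{lemma}\label{lem:escape}
Suppose that $0$ is preperiodic for $f_c$ and $c\neq-2$. Then $\abs{z}<2$ for every preperiodic point $z$.
\end{lemma}

\begin{proof}
Let $w$ be a point of largest modulus $R$ in the union of the orbits of $0$ and $z$. This finite set contains $f(w)$, $c$ and $c(c+1)$, so
\[
 R^2=\abs{f(w)-c}\leq R+\abs{c}\leq 2R.
\]
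If $R\geq2$, it follows that $R=\abs{c}=2$. Then $\abs{c(c+1)}\leq R$ gives $\abs{c+1}\leq1$, which together with $\abs{c}=2$ forces $c=-2$.
\end{proof}

\begin{prop}\label{prop:sep}
Suppose that $0$ is preperiodic for $f_c$ and $c\neq-2$. Then for preperiodic points $x$ and $y$,
\[
 x\equiv y\pmod 2\quad\Longleftrightarrow\quad x=\pm y\quad\Longleftrightarrow\quad f(x)=f(y).
\]
\end{prop}

\begin{proof}
It suffices to show that $x\equiv y\pmod 2$ implies $f(x)=f(y)$, the rest being clear. By \eqref{eqn:square}, $\gamma=(f(x)-f(y))/4$ is an algebraic integer. For each $\tau\in\Gal(\Qbar/\bQ)$, the points $0$, $\tau(f(x))$ and $\tau(f(y))$ are preperiodic for $f_{\tau(c)}$, and $\tau(c)\neq-2$. Lemma~\ref{lem:escape} therefore gives $\abs{\tau(\gamma)}<(2+2)/4=1$. The norm of $\gamma$ is thus an integer of modulus less than $1$, and so $\gamma=0$.
\end{proof}

\section{Application to the unlikely intersection problem}\label{sec:application}

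\subsection{The orbits of $0$ and $1$ modulo $4$}
Let $c\in\Zbar$, and put $a_n=f^n(0)$ and $b_n=f^n(1)$. Since $f(x+1)=f(x)+2x+1$, we see from \eqref{eqn:square} that for $x,y\in\Zbar$,
\begin{equation}\label{eqn:shift}
 y\equiv x+1\pmod 2\quad\Longrightarrow\quad f(y)\equiv f(x)+2x+1\pmod 4.
\end{equation}
Starting from $b_0=a_0+1$, we obtain by induction
\begin{alignat}{2}
 b_n&\equiv a_n+1 \pmod 2 &\qquad&(n\geq0),\label{eqn:mod2}\\
 b_n&\equiv a_n+2a_{n-1}+1\pmod 4 &&(n\geq1).\label{eqn:mod4}
\end{alignat}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $c=0,-1,-2$, the set $\{0,\pm1\}$, $\{0,\pm1\}$, $\{0,\pm1,\pm2\}$, respectively, is mapped into itself by $f_c$. So these three parameters lie in $S_{0,1}$.

Conversely, let $c\in S_{0,1}$ with $c\neq-2$. As the orbit of $0$ is finite, there are indices $0\leq m<n$ with $a_m\equiv a_n\pmod 2$. Choose such a pair with $m$ as small as possible. By \eqref{eqn:mod2} we also have $b_m\equiv b_n\pmod 2$, so Proposition~\ref{prop:sep} gives
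\[
 a_n=\pm a_m\quad\text{and}\quad b_n=\pm b_m.
\]

Suppose that $m\geq1$. By minimality $a_{m-1}\not\equiv a_{n-1}\pmod 2$, and hence $b_{m-1}\not\equiv b_{n-1}\pmod 2$ by \eqref{eqn:mod2}. Proposition~\ref{prop:sep} then shows that $a_m\neq a_n$ and $b_m\neq b_n$, so that $a_m+a_n=b_m+b_n=0$. Adding the congruences \eqref{eqn:mod4} for $m$ and $n$, we find
\[
 0\equiv 2(a_{m-1}+a_{n-1}+1)\pmod 4,
\]
that is, $a_{n-1}\equiv a_{m-1}+1\pmod 2$. Now \eqref{eqn:shift} yields $a_n\equiv a_m+1\pmod 2$, contrary to the choice of $m$ and $n$.

Thus $m=0$, which means that $a_n=0$ and $b_n=\pm1$. The congruence \eqref{eqn:mod4} becomes $\pm1\equiv 2a_{n-1}+1\pmod 4$, so $a_{n-1}$ is congruent modulo $2$ to one of the preperiodic points $0$ and $1$. By Proposition~\ref{prop:sep}, $0=f(a_{n-1})$ equals either $f(0)=c$ or $f(1)=c+1$. Hence $c=0$ or $c=-1$.
\end{proof}

\section{The mutual energy metric}\label{sec:metric}

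This section is independent of Sections \ref{sec:background}--\ref{sec:application}.

\subsection{Adelic measures}
An \emph{adelic measure} $\rho$ over a number field $K$ consists of a Borel probability measure $\rho_v$ with continuous potential on the Berkovich projective line over $\bC_v$, for each place $v$ of $K$. For all but finitely many $v$ it is required to be the unit mass at the Gauss point. The Arakelov-Zhang pairing is
\[
 \langle\rho,\sigma\rangle=\frac12\sum_v \frac{[K_v:\bQ_v]}{[K:\bQ]}\,I_v(\rho_v-\sigma_v),
 \quad
 I_v(\mu)=\iint-\log\abs{x-y}_v\,d\mu(x)\,d\mu(y).
\]
The integral is taken over pairs of points of the Berkovich affine line, which is $\bC$ if $v\mid\infty$. If $v\nmid\infty$, then $\abs{x-y}_v$ denotes the infimum of the radii of the closed Berkovich discs $D(a,r)$, $a\in\bC_v$, containing both $x$ and $y$ (see \cite[Ch.~4]{BR}).

Of the continuity of the potentials we use only the two consequences which make this definition meaningful \cite[\S\S 2, 4]{FRL}: $\rho_v$ has no mass at $\infty$, and $\log\abs{x-y}_v$ is integrable for $\rho_v\otimes\sigma_v$ whenever $\rho$ and $\sigma$ are adelic measures. In particular the classical diagonal, where $\abs{x-y}_v=0$, is a null set.

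\subsection{Energy as an integral over discs}
Fix $v$. For $r>0$ we define a measure $m_r$ on the set of closed discs of radius $r$. If $v\mid\infty$, it is the area measure on the centers, divided by $\pi r^2$. If $v\nmid\infty$, these discs are countable in number and pairwise disjoint, and $m_r$ is the counting measure.

\begin{prop}\label{prop:discs}
Let $\rho,\sigma$ be adelic measures and $\mu=\rho_v-\sigma_v$. Then
\begin{equation}\label{eqn:discs}
 I_v(\mu)=\int_0^\infty\!\!\int \mu(D)^2\,dm_r(D)\,\frac{dr}{r},
\end{equation}
and this vanishes only if $\mu=0$.
\end{prop}

\begin{rmk*}
For $v\mid\infty$ this is the logarithmic analogue of the decomposition of the Coulomb kernel into balls due to Fefferman and de la Llave \cite{FdlL}. For $v\nmid\infty$ it is the Dirichlet integral on the Berkovich tree of \cite{FRL,BR}, arranged by radius.
\end{rmk*}

\begin{proof}
Let $k_r(x,y)=m_r\{D : x,y\in D\}\leq 1$. For $r\neq\abs{x-y}_v$ we have $k_r(x,y)=A(\abs{x-y}_v/r)$, where $A$ is as follows. If $v\nmid\infty$, it is the indicator function of $[0,1]$. If $v\mid\infty$, then $\pi A(t)$ is the area common to two unit discs with centers at distance $t$. In both cases $A$ is nonincreasing, tends to $1$ at $0$, and vanishes beyond $2$. So for $s>0$,
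\[
 \int_0^\infty\bigl(A(s/r)-A(1/r)\bigr)\frac{dr}{r}
 =\lim_{\epsilon\to0}\int_{s\epsilon}^{\epsilon}A(t)\,\frac{dt}{t}=-\log s,
\]
and the integrand on the left has constant sign. We may therefore put $s=\abs{x-y}_v$, integrate against $\mu\otimes\mu$, and apply Fubini's theorem. The term $A(1/r)$ drops out because $\mu$ has total mass zero, while $\iint k_r\,d\mu\,d\mu=\int\mu(D)^2\,dm_r(D)$. This proves \eqref{eqn:discs}.

Suppose that $I_v(\mu)=0$. Then for almost every $r$ we have $\mu(D)=0$ for $m_r$-almost every $D$. If $v\mid\infty$, this says that the convolution of $\mu$ with the uniform probability measure on $D(0,r)$ is zero, and letting $r\to0$ gives $\mu=0$. If $v\nmid\infty$, then $\mu(D(a,r))=0$ for all $a$ and almost all $r$, and hence for all $r$ by continuity from above. Closed discs generate the Borel sets, and any two are nested or disjoint. The probability measures $\rho_v$ and $\sigma_v$ agree on them, so they are equal.
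\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Given finitely many adelic measures, we may view them over a common number field $K$. By \eqref{eqn:discs}, $d(\rho,\sigma)$ is the $L^2$ norm of the function $(v,r,D)\mapsto\rho_v(D)-\sigma_v(D)$ with respect to a positive measure that does not depend on $\rho$ or $\sigma$. Symmetry and the triangle inequality follow. By Proposition~\ref{prop:discs}, $d(\rho,\sigma)=0$ exactly when $\rho_v=\sigma_v$ for every $v$.
\end{proof}

\end{document}
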